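\documentclass[reqno,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}, ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ubq}{The Ubiquity Conjecture}
\newtheorem*{mainagain}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rcal}{\mathcal{R}}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\RG}{RG}

\title[Ubiquity of graphs without linear ends]{A short proof of the ubiquity of graphs with nowhere-linear end structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph $G$ \emph{$\preceq$-ubiquitous} if every graph with arbitrarily many disjoint $G$-minors has infinitely many disjoint $G$-minors. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved that connected, locally finite graphs without linear ends, such as the full-grid, have this property.

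We give a short proof of their theorem which quotes no result other than Menger's theorem for finite graphs. An observation about breadth-first search trees takes the place of their pebble-pushing game.
\end{abstract}

\maketitle

\section{Introduction}

Write $\preceq$ for the minor relation and $\alpha G$ for the graph consisting of $\alpha$ disjoint copies of $G$. A graph $G$ is \emph{$\preceq$-ubiquitous} if $\aleph_0G\preceq\Gamma$ holds for every graph $\Gamma$ that has all the graphs $nG$, $n\in\N$, as minors. Questions of this kind go back to Halin~\cite{H65}, who showed that a graph with arbitrarily many disjoint rays has infinitely many. Andreae~\cite{A02} found an uncountable graph which is not $\preceq$-ubiquitous, and proposed the following.

\begin{ubq}
If a graph is connected and locally finite, then it is $\preceq$-ubiquitous.
\end{ubq}

Carmesin~\cite{C22} showed that connectedness cannot be dropped. The conjecture has been verified for large classes of graphs with a tree-like structure~\cite{A13,III}. Here we are concerned with a condition on the ends of the graph.

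An end $\omega$ of $G$ is \emph{linear} if every finite set of three or more disjoint rays in $\omega$ has an enumeration $R_1,\dots,R_n$ such that $R_k$ and $R_\ell$ are inequivalent in $G-V(R_i)$ whenever $k<i<\ell$. A graph without linear ends has \emph{nowhere-linear end structure}. The full-grid on $\Z\times\Z$ is an example: it has only one end, and among three disjoint rays running along coordinate half-axes, any two stay equivalent when the third is deleted. We give a new proof of the main theorem of~\cite{II}.

\begin{theorem}[Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen]
\label{t:main}
If $G$ is connected and locally finite and has no linear end, then $G$ is $\preceq$-ubiquitous.
\end{theorem}

We keep the outline of~\cite{II}. Unless $\aleph_0G\preceq\Gamma$, many disjoint $G$-minors send rays into a single end of $\Gamma$. The connections between these rays are recorded by a finite graph, the \emph{ray graph}, to which each $G$-minor contributes a connected subgraph that is not a path. The task is to turn this into a $K_{\aleph_0}$-minor.

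The difficulty is that Menger's theorem links one family of rays to another without saying which ray goes where. In~\cite{II} this is overcome by permuting the rays afterwards. To do so, the authors introduce a pebble-pushing game on the ray graph, prove a structure theorem for the graphs on which some position is unreachable, and convert sequences of moves into linkages, which they apply for each edge of the clique.

Our proof never permutes rays. Since shortest paths are induced, the ray graph contains a tree with many leaves (Lemma~\ref{l:leaves}). Any two of these leaves can be connected without touching the others. So if we link to the leaves, it does not matter which ray goes where, and one application of Menger's theorem adds a vertex to the clique together with all its edges (Lemma~\ref{l:clique}). We also find the end of $\Gamma$ directly, without the theory of $G$-tribes and without a case distinction on dominating vertices.

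Several ingredients are due to others. Ray graphs are used as in~\cite{II}, and Lemmas~\ref{l:lift} and~\ref{l:raygraph} correspond to observations in \cite[Section~3]{II}. The way we apply Menger's theorem is that of the weak linking lemma \cite[Lemma~4.3]{I}, and Lemma~\ref{l:concentrate} condenses the concentration arguments of \cite[Section~5]{I} and \cite[Section~8]{II}. We prove all of these in full. Lemma~\ref{l:leaves} is an easy relative of known results on spanning trees with many leaves, such as that of Kleitman and West~\cite{KW91}. Connecting the leaves of a star of rays through its centre is familiar from proofs of Halin's grid theorem: Kurkofka, Melcher and Pitz~\cite{KMP} obtain a clique of rays in this way, and Hamann and Heuer \cite[Theorem~4.2(iii)]{HH} prove a statement for digraphs which is close to Lemma~\ref{l:clique}. Our contribution is to show that non-linear ends lead straight to this simple configuration. We do not recover the classification of thick ends in~\cite{II}, for which the game is also used.

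Section~\ref{s:prelim} fixes our terminology, and Section~\ref{s:raygraph} deals with ray graphs and their subtrees. We build the clique minor in Section~\ref{s:clique}, find the end of $\Gamma$ in Section~\ref{s:concentrate}, and deduce Theorem~\ref{t:main} in Section~\ref{s:main}.

\section{Preliminaries}
\label{s:prelim}

Terms not defined here are as in~\cite{D16}. We put $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Connected graphs are non-empty, and a single vertex counts as a path. For vertices $x,y$ of a ray $R$, we write $Rx$ for the initial segment ending in $x$, $xR$ for the tail starting at $x$, and $xRy$ for the segment from $x$ to $y$.

\begin{definition}[Ends]
Two rays of a graph $\Gamma$ are \emph{equivalent in $\Gamma$} if $\Gamma$ contains infinitely many disjoint paths between them. This happens if and only if no finite set of vertices meets all paths between them, and if and only if they have tails in a common component of $\Gamma-X$ for every finite set $X$. The equivalence classes are the \emph{ends} of $\Gamma$, and the members of an end $\epsilon$ are \emph{$\epsilon$-rays}.
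\end{definition}

\begin{theorem}[Menger, see {\cite[Theorem~3.3.1]{D16}}]
\label{t:menger}
Let $U$ and $U'$ be sets of vertices in a finite graph. If no set of fewer than $n$ vertices meets every $U$--$U'$ path, then there are $n$ disjoint $U$--$U'$ paths.
\end{theorem}

Recall that $G\preceq\Gamma$ if there are disjoint connected \emph{branch sets} $M(v)\subseteq V(\Gamma)$, one for each $v\in V(G)$, such that $\Gamma$ has an $M(v)$--$M(w)$ edge whenever $vw\in E(G)$.

\begin{definition}[Model]
A \emph{model} of $G$ in $\Gamma$ is such a family $M$ in which every branch set is finite. For $A\subseteq G$, we let $M(A)$ be the subgraph of $\Gamma$ induced by $\bigcup_{v\in V(A)}M(v)$. When we say that $M$ meets, avoids or lies in something, we refer to $M(G)$.
\end{definition}

If $G$ is locally finite, then each branch set has to connect the endvertices of only finitely many edges, and so can be shrunk to a finite one. In this case $\alpha G\preceq\Gamma$ if and only if $\Gamma$ contains $\alpha$ disjoint models of $G$. Note also that $A\mapsto M(A)$ preserves connectedness and disjointness.

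\begin{definition}[Lift]
Let $M$ be a model of $G$ and let $R=v_1v_2\dots$ be a ray in $G$. Choose an $M(v_k)$--$M(v_{k+1})$ edge for each $k$, and join consecutive chosen edges by a path inside the branch set they both meet. This gives a ray in $M(R)$ which meets every $M(v_k)$. We fix one such ray, denote it by $R^M$, and call it the \emph{lift} of $R$.
\end{definition}

\begin{lemma}
\label{l:lift}
Let $M$ be a model of $G$. If two rays $R$ and $S$ are equivalent in a subgraph $A$ of $G$, then $R^M$ and $S^M$ are equivalent in $M(A)$.
\end{lemma}

\begin{proof}
If $P_1,P_2,\dots$ are disjoint $R$--$S$ paths in $A$, then $M(P_1),M(P_2),\dots$ are disjoint connected subgraphs of $M(A)$, each of which meets both lifts.
\end{proof}

\section{The ray graph}
\label{s:raygraph}

\begin{definition}[Ray graph]
Let $\Rcal$ be a finite non-empty set of disjoint rays in a graph $G$. The \emph{ray graph} $\RG_G(\Rcal)$ has vertex set $\Rcal$, and two rays are adjacent in it if they are equivalent in the graph obtained from $G$ by deleting the vertices of all the other rays in $\Rcal$.
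\end{definition}

\begin{lemma}
\label{l:raygraph}
Let $\omega$ be an end of an arbitrary graph $G$.
\begin{enumerate}
\item\label{i:conn} For every finite non-empty set $\Rcal$ of disjoint $\omega$-rays, $\RG_G(\Rcal)$ is connected.
\item\label{i:nonpath} If $\omega$ is not linear, then for some such set $\Rcal$ the graph $\RG_G(\Rcal)$ is not a path.
\end{enumerate}
\end{lemma}

\begin{proof}
For any two non-adjacent rays in $\Rcal$, some finite set meets all those paths between them that avoid the other rays. Let $X$ be the union of these finitely many finite sets. If a path in $G$ avoids $X$, then the rays of $\Rcal$ that it visits form, in order, a walk in $\RG_G(\Rcal)$. Any two $\omega$-rays are joined by a path avoiding $X$, and \ref{i:conn} follows.

For \ref{i:nonpath}, let $\Rcal$ witness that $\omega$ is not linear, and suppose that $\RG_G(\Rcal)$ is a path $R_1\dots R_n$. By the choice of $\Rcal$ there are $k<i<\ell$ such that $R_k$ and $R_\ell$ are equivalent in $G-V(R_i)$. So some $R_k$--$R_\ell$ path avoids both $X$ and $R_i$. It yields a walk from $R_k$ to $R_\ell$ in the path $R_1\dots R_n$ which misses $R_i$, and this is impossible.
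\end{proof}

The next lemma is all that we need to know about finite ray graphs.

\begin{lemma}
\label{l:leaves}
Let $n\geq2$, and let $K$ be a finite connected graph with $n^2$ disjoint connected subgraphs none of which is a path. Then $K$ contains a tree with at least $n$ leaves.
\end{lemma}

\begin{proof}
Take a breadth-first search tree of $K$, that is, a rooted spanning tree whose paths from the root are shortest paths in $K$. We may assume that it has fewer than $n$ leaves. The paths from the root to the leaves cover $V(K)$, so one of them, $P$ say, meets at least $n$ of the given subgraphs. As a shortest path, $P$ is induced, so none of these subgraphs has all its vertices on $P$. Each of them therefore has an edge with exactly one endvertex on $P$. Adding one such edge from each of them to $P$ gives a tree with at least $n$ leaves.
\end{proof}

\section{Building a clique minor}
\label{s:clique}

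\begin{lemma}
\label{l:clique}
Let $\epsilon$ be an end of a graph $\Gamma$. Suppose that for every $n\geq 2$ there is a finite set of disjoint $\epsilon$-rays whose ray graph contains a tree with at least $n$ leaves. Then $K_{\aleph_0}\preceq\Gamma$.
\end{lemma}

\begin{proof}
An \emph{$n$-stage} consists of
\begin{itemize}
\item disjoint finite connected subgraphs $B_1,\dots,B_n$ of $\Gamma$, any two of which are joined by an edge, and
\item disjoint $\epsilon$-rays $Q_1,\dots,Q_n$, where $Q_i$ starts at a vertex $q_i$ of $B_i$ and has no other vertex in $B:=B_1\cup\dots\cup B_n$.
\end{itemize}
An $\epsilon$-ray and its first vertex form a $1$-stage. Given an $n$-stage, we shall find an $(n+1)$-stage $(B'_i,Q'_i\colon i\in[n+1])$ with $B_i\subseteq B'_i$ for all $i\in[n]$. Iterating this, and taking for each $i$ the union of the successive graphs $B_i$, we obtain the branch sets of a $K_{\aleph_0}$-minor.

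Let $R_1,\dots,R_{n+1}$ be distinct leaves of a tree as in the hypothesis. The path in this tree from $R_{n+1}$ to $R_i$ contains no other leaf. Since equivalence of rays is transitive, it follows that for each $i\in[n]$
\begin{equation}
\label{e:star}
R_{n+1}\text{ and }R_i\text{ are equivalent in }\Gamma-\bigcup_{j\in[n]\setminus\{i\}}V(R_j).
\end{equation}
This remains true if we replace the rays by tails, so we may assume that they all avoid $B$.

\medskip
\noindent\emph{Linking the old branch sets to $R_1,\dots,R_n$.}
Outside any finite set of vertices there is a finite connected subgraph meeting each of the $\epsilon$-rays $Q_1,\dots,Q_n,R_1,\dots,R_n$. Hence we can choose $n$ disjoint such subgraphs $L_1,\dots,L_n$, all avoiding $B$. Let $F_0$ be the union of the $L_k$ and, for each $i$, an initial segment of $Q_i$ that meets every $L_k$. For $j\in[n]$ pick a vertex $r_j$ on $R_j$ such that $r_jR_j$ avoids $F_0$, and put
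\[
F:=F_0\cup R_1r_1\cup\dots\cup R_nr_n.
\]
This finite graph meets $B$ only in $q_1,\dots,q_n$, and it meets each $r_jR_j$ only in $r_j$.

A set of fewer than $n$ vertices misses some $Q_i$, some $L_k$ and some $R_jr_j$, and hence misses a $q_i$--$r_j$ path in $F$. By Theorem~\ref{t:menger}, $F$ contains $n$ disjoint paths $P_1,\dots,P_n$ from $\{q_1,\dots,q_n\}$ to $\{r_1,\dots,r_n\}$. As \eqref{e:star} is symmetric in $R_1,\dots,R_n$, we may renumber these rays and the paths so that $P_i$ runs from $q_i$ to $r_i$. The graphs $D_i:=B_i\cup P_i\cup r_iR_i$ are then disjoint.

\medskip
\noindent\emph{Adding a new branch set.}
Let $S$ be a tail of $R_{n+1}$ avoiding $F$. By \eqref{e:star}, for each $i\in[n]$ there is an $S$--$R_i$ path $W_i$ which avoids the finite graph $B\cup F$ and all $R_j$ with $j\in[n]\setminus\{i\}$. These paths need not be disjoint. The last vertex $q'_i$ of $W_i$ is its only vertex on $R_i$, and it comes after $r_i$ because $R_ir_i\subseteq F$. Pick $s$ on $S$ such that $sS$ avoids every $W_i$, and set
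\begin{align*}
B'_i&:=B_i\cup P_i\cup r_iR_iq'_i, & Q'_i&:=q'_iR_i \qquad (i\in[n]),\\
B'_{n+1}&:=Ss\cup\bigcup_{i\in[n]}(W_i-q'_i), & Q'_{n+1}&:=sS.
\end{align*}
Each $B'_i$ is finite and connected, and meets $Q'_i$ precisely in the first vertex of $Q'_i$. For $i\in[n]$ we have $B'_i\cup Q'_i=D_i$, while $B'_{n+1}\cup Q'_{n+1}$ avoids $B\cup F\cup R_1\cup\dots\cup R_n$ and hence every $D_i$. Finally, the last edge of $W_i$ joins $B'_{n+1}$ to $B'_i$. So we have found the required $(n+1)$-stage.
\end{proof}

\section{Concentration of models towards an end}
\label{s:concentrate}

\begin{lemma}
\label{l:concentrate}
Let $G$ be connected and locally finite, and let $\Gamma$ be a countable graph such that $nG\preceq\Gamma$ for all $n\in\N$ but $\aleph_0G\not\preceq\Gamma$. Then $\Gamma$ has an end $\epsilon$ with the following property: for every $m\in\N$ there are $m$ disjoint models of $G$ in $\Gamma$, in each of which some ray of $G$ lifts to an $\epsilon$-ray.
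\end{lemma}

\begin{proof}
Let $V(\Gamma)=\{x_1,x_2,\dots\}$ and $X_n:=\{x_1,\dots,x_n\}$. Call an induced subgraph of $\Gamma$ \emph{rich} if it contains $m$ disjoint models of $G$ for every $m\in\N$. If $C$ is rich, then so is $C-x_n$. Every model in $C-x_n$ lies in a single component, and only finitely many components contain a model because $\aleph_0G\not\preceq\Gamma$. So some component of $C-x_n$ is rich. Starting from $\Gamma$, we thus find rich graphs $C_1\supseteq C_2\supseteq\cdots$ such that $C_n$ is a component of $\Gamma-X_n$.

There is an $N$ such that every model in $C_N$ meets every $C_n$. Otherwise we could choose $n_1<n_2<\cdots$ and for each $k$ a model in $C_{n_k}$ avoiding $C_{n_{k+1}}$, and these infinitely many models would be disjoint.

Let $M$ be any model in $C_N$. We claim that $G$ has a ray $S$ such that $S^M$ has a tail in every $C_n$. Take a rooted spanning tree of $G$, and let $T_v$ be the subtree formed by $v$ and its descendants. Call $v$ \emph{good} if $M(T_v)$ meets every $C_n$. The root is good. Moreover, every good vertex $v$ has a good child: otherwise, for large $n$, the graph $C_n$ would avoid the finite set $M(v)$ as well as $M(T_w)$ for each of the finitely many children $w$ of $v$. So the tree contains a ray $S=v_1v_2\dots$ of good vertices starting at the root. The graphs $M(T_{v_k})$ decrease and have empty intersection, so for any given $n$ one of them avoids $X_n$. This graph is connected and meets $C_n$, so it lies in $C_n$. It also contains a tail of $S^M$, which proves the claim.

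Every finite set of vertices is contained in some $X_n$, so all rays with a tail in every $C_n$ belong to the same end $\epsilon$. Since $C_N$ is rich, this end is as required.
\end{proof}

The proof does not assume that $G$ is infinite. For finite $G$ it shows that no graph $\Gamma$ satisfies the hypotheses.

\section{Proof of the main result}
\label{s:main}

\begin{mainagain}
If $G$ is connected and locally finite and has no linear end, then $G$ is $\preceq$-ubiquitous.
\end{mainagain}

\begin{proof}
Suppose that $nG\preceq\Gamma$ for all $n\in\N$ but $\aleph_0G\not\preceq\Gamma$. The graph $G$ is countable, and hence so are its models. Keeping only the vertices of $n$ disjoint models for each $n$, we may assume that $\Gamma$ is countable. Let $\epsilon$ be the end provided by Lemma~\ref{l:concentrate}. We check that it satisfies the hypothesis of Lemma~\ref{l:clique}.

Given $n\geq2$, take disjoint models $M_1,\dots,M_{n^2}$ and rays $S_1,\dots,S_{n^2}$ of $G$ with $S_i^{M_i}\in\epsilon$. The end of $G$ containing $S_i$ is not linear. By Lemma~\ref{l:raygraph}, it contains a finite set $\Rcal_i$ of disjoint rays such that $\RG_G(\Rcal_i)$ is connected and is not a path. The rays in
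\[
\Rcal:=\{R^{M_i}\colon i\in[n^2],\ R\in\Rcal_i\}
\]
are disjoint, and they are $\epsilon$-rays by Lemma~\ref{l:lift}. Hence $K:=\RG_\Gamma(\Rcal)$ is connected by Lemma~\ref{l:raygraph}\,\ref{i:conn}.

If $R$ and $S$ are adjacent in $\RG_G(\Rcal_i)$, then they are equivalent in the graph $A$ obtained from $G$ by deleting the other rays of $\Rcal_i$. By Lemma~\ref{l:lift} their lifts are equivalent in $M_i(A)$, which avoids all other rays of $\Rcal$, and so these lifts are adjacent in $K$. Thus $K$ contains disjoint copies of the $n^2$ graphs $\RG_G(\Rcal_i)$, and by Lemma~\ref{l:leaves} it contains a tree with at least $n$ leaves.

Lemma~\ref{l:clique} now gives $K_{\aleph_0}\preceq\Gamma$. As the countable graph $\aleph_0G$ is a subgraph of $K_{\aleph_0}$, we obtain $\aleph_0G\preceq\Gamma$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A02}
T.~Andreae, \emph{On disjoint configurations in infinite graphs}, J. Graph Theory \textbf{39} (2002), 222--229.

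\bibitem{A13}
T.~Andreae, \emph{Classes of locally finite ubiquitous graphs}, J. Combin. Theory Ser. B \textbf{103} (2013), 274--290.

\bibitem{I}
N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Topological ubiquity of trees}, J. Combin. Theory Ser. B \textbf{157} (2022), 70--95; arXiv:1806.04008.

\bibitem{II}
N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity of graphs with nowhere-linear end structure}, J. Graph Theory \textbf{103} (2023), 564--598; arXiv:1809.00602.

\bibitem{III}
N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity in graphs III: Ubiquity of locally finite graphs with extensive tree-decompositions}, arXiv:2012.13070.

\bibitem{C22}
J.~Carmesin, \emph{On Andreae's ubiquity conjecture}, arXiv:2210.02711.

\bibitem{D16}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

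\bibitem{H65}
R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{HH}
M.~Hamann and K.~Heuer, \emph{Infinite grids in digraphs}, arXiv:2412.03302.

\bibitem{KW91}
D.~J.~Kleitman and D.~B.~West, \emph{Spanning trees with many leaves}, SIAM J. Discrete Math. \textbf{4} (1991), 99--106.

\bibitem{KMP}
J.~Kurkofka, R.~Melcher and M.~Pitz, \emph{A strengthening of Halin's grid theorem}, arXiv:2104.10672.

\end{thebibliography}

\end{document}
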